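\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\a{\alpha}
\def\d{\delta}
\def\e{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bs{\setminus}
\def\qed{\hfill$\Box$\bigskip}
\def\nd{\noindent Proof. }
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\begin{document}

\centerline{\Large\textbf{Almost orthogonal unions of minimal sets}}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}

\bigskip

We determine the dimensions in which almost orthogonality alone makes a union of Almgren minimal sets minimal. In dimension $d\ge3$ it does, whatever the sets and however many they are: it suffices that they lie in subspaces whose mutual angles exceed an explicit bound, which is asymptotic to $\pi/d$ and optimal up to an asymptotic factor $\sqrt2$. In dimension $2$ it does not: for every $\theta<\pi/2$ we construct a finite union of planes, with all mutual angles larger than $\theta$, which is not minimal. We also give a spectral condition under which a union of any number of $2$-planes is minimal.

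\bigskip

\section{Introduction}

The minimal sets of F. Almgren \cite{Al} are the usual model for soap films, and their singularities are described by minimal cones. The $2$-dimensional minimal cones of $\R^3$ were listed by J. Taylor \cite{Ta}. In higher dimension or codimension few examples are known, so one looks for operations that produce new minimal cones from old ones. The simplest is the union, which is the subject of this article. We begin with the definition.

\begin{defn}[Minimal sets]\label{min}
A deformation in a closed ball $B\subset\R^n$ is a Lipschitz map $\varphi:\R^n\to\R^n$ such that $\varphi=id$ outside $B$ and $\varphi(B)\subset B$. A closed set $E\subset\R^n$ with locally finite $H^d$ measure is minimal of dimension $d$ if
\be H^d(E\cap B)\le H^d(\varphi(E\cap B))\ee
for every ball $B$ and every deformation $\varphi$ in $B$.
\end{defn}

The angle between two linear subspaces is the least angle between a non-zero vector of the first and a non-zero vector of the second. When $d\ge2$, minimal sets that lie in mutually orthogonal subspaces have a minimal union, as one sees by projecting. The problem is to know what remains when the subspaces are only almost orthogonal.

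X. Liang proved that two almost orthogonal planes in $\R^4$ form a minimal cone \cite{Li2}, and even a topological minimal cone \cite{Li1}. She extended this to $k$ planes of dimension $d$ \cite{Li3}, and to unions of $2$-dimensional cones with certain uniqueness and stability properties \cite{Li4}. These proofs go by compactness. They give no value for the angle, and the angle depends on $k$ and on the cones. For two $d$-planes, F. Morgan \cite{Mo93} conjectured that the union is minimal exactly when the characteristic angles add up to at least $2\pi/3$, and G. Lawlor \cite{La94} proved that this is necessary. If the characteristic angles are all equal, the conjectured threshold is therefore $2\pi/3d$.

We ask for one angle that works for all unions.

\begin{defn}[Critical angle]
For $d\ge2$, let $\theta_d$ be the infimum of the $\theta\in(0,\frac\pi2]$ with the following property. Whenever $V_1,\dots,V_k$ are linear subspaces of some $\R^n$ whose mutual angles are at least $\theta$, and each $E_i\subset V_i$ is minimal of dimension $d$ in $V_i$, the set $E_1\cup\dots\cup E_k$ is minimal.
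\end{defn}

We will show that $\theta_d<\frac\pi2$ if and only if $d\ge3$. Our main result is the negative half.

\begin{thm}\label{two}
For every $\d\in(0,1)$ there are finitely many $2$-planes $P_1,\dots,P_k$ through the origin of some $\R^n$ such that
\be\label{corr}|\langle v,v'\rangle|\le\d\quad\mbox{for all unit vectors }v\in P_i,\ v'\in P_j,\ i\ne j,\ee
and $P_1\cup\dots\cup P_k$ is not minimal. Hence $\theta_2=\frac\pi2$.
\end{thm}

Thus for $d=2$ the angle in \cite{Li3} must tend to $\frac\pi2$ as the number of planes grows. In higher dimensions the opposite holds, and not only for planes.

\begin{thm}\label{three}
For every $d\ge3$,
\be\label{bounds}\frac{2\pi}{3d}<\arccos\Big(\cos^2\frac\pi{2d}\Big)\le\theta_d\le2\arctan\frac{\pi}{2\sqrt{d(d-2)}}<\frac\pi2.\ee
\end{thm}

The two middle bounds are asymptotic to $\pi/(\sqrt2\,d)$ and $\pi/d$, and the lower one comes from unions of planes. So in every dimension $d\ge2$, a union of several planes can fail to be minimal although each pair satisfies Morgan's condition strictly. The upper bound asks nothing of the sets except minimality. It yields minimal cones of exponentially large density in $\R^n$ (Corollary \ref{expo}).

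In dimension $2$, one has to control all the planes together.

\begin{thm}\label{spec}
Let $P_1,\dots,P_k$ be $2$-planes through the origin of $\R^n$ such that
\be\label{riesz}\frac56\sum_i|x_i|^2\le\Big|\sum_ix_i\Big|^2\le\frac76\sum_i|x_i|^2\quad\mbox{for all }x_i\in P_i.\ee
Then their union is minimal.
\end{thm}

Condition (\ref{corr}) implies (\ref{riesz}) when $(k-1)\d\le\frac16$. With Theorem \ref{two}, this shows that minimality cannot be tested on subfamilies of bounded size.

\begin{cor}
For every $K$ there is a finite union of $2$-planes which is not minimal, although any $K$ of the planes form a minimal cone.
\end{cor}

Let us describe the competitor for Theorem \ref{two}. In dimension $2$, a large piece of a plane can be translated at an arbitrarily small cost. We translate each plane and cut a square out of it. The boundaries of the squares must then be spanned again. We arrange that, up to a fine zigzag, they all run along the edges of one graph, which has far fewer edges than there are squares. The cone over this graph then spans them all, with little area. The difficulty is that each square shares each of its edges with many others, and must still be almost orthogonal to all of them.

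Several tools come from elsewhere. The graph is built from the finite groups of M. Otto \cite{Ot}. We embed it by means of chains on graphs of large girth, an idea taken from \cite{AGS}, and of Schoenberg's Gaussian embedding \cite{Sc}. The upper bound in (\ref{bounds}) uses Lawlor's retractions \cite{La91}. For unions of planes modulo $2$, results of this kind are due to Morgan \cite{Mo84} and Lawlor; our only addition is to retract onto the subspace that contains the set, so that nothing need be known about the set. The competitor for the lower bound is a many-sheeted version of that of \cite{La94}. The counting modulo $2$ in the proof of Theorem \ref{spec} is in the spirit of \cite{Li5,HLZ}.

We do not settle Morgan's conjecture for two planes. Nor do we decide whether the almost orthogonal union of two arbitrary $2$-dimensional minimal cones is minimal.

Section 2 collects the tools. Theorems \ref{three}, \ref{spec} and \ref{two} are proved in Sections 3, 4 and 5, which are independent of each other.

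\section{Definitions and notations}

\subsection{Deformations and Jacobians}

Minimal sets are rectifiable \cite{Al,DS}, and so are their Lipschitz images. Let $F$ be a rectifiable set of dimension $d$ and $f$ a $C^1$ map. We denote by $Jf$ the $d$-dimensional Jacobian of $f$ along the tangent planes of $F$. It is at most the product of the $d$ largest singular values of $Df$. By the area formula \cite[3.2.20, 3.2.22]{Fe}, for every measurable $w\ge0$,
\be\label{area}\int_Fw\,Jf\,dH^d=\int\sum_{y\in F\cap f^{-1}(p)}w(y)\,dH^d(p).\ee
A deformation in a ball is also a deformation in every larger ball, so we may always center our balls at the origin. To prove that a set is not minimal we will use the following lemma.

\begin{lem}\label{ext}
Let $P_1,\dots,P_k$ be $d$-planes through the origin, any two of which meet only there, and let $B$ be a closed ball centered at the origin. Let $\varphi_i:P_i\to\R^n$ be Lipschitz maps with $\varphi_i(0)=0$ and $\varphi_i=id$ outside $B$. If
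\be H^d\Big(\bigcup_i\varphi_i(P_i\cap B)\Big)<\sum_iH^d(P_i\cap B),\ee
then $E=\bigcup_iP_i$ is not minimal.
\end{lem}

\nd For $x\in P_i$ and $y\in P_j$ with $i\ne j$ we have $|x|+|y|\le C|x-y|$. Hence the $\varphi_i$ define a Lipschitz map on $E$. Extend it by the identity outside $2B$, and then to a Lipschitz map on $\R^n$ \cite[2.10.43]{Fe}. This is a deformation in any large enough ball, and it decreases the measure of $E$ in that ball.\qed

\subsection{Finite groups without short coset cycles}

Let $G$ be a group generated by a finite set $S$ of distinct involutions. For $\a\subset S$, denote by $G_\a$ the subgroup generated by $\a$, with $G_\emptyset=\{1\}$.

\begin{defn}[Coset cycle]
A coset cycle of length $r\ge2$ is a family $(g_i,\beta_i)_{i\in\Z/r}$, with $g_i\in G$ and $\beta_i\subset S$, such that for every $i$
\be g_{i+1}\in g_iG_{\beta_i}\quad\mbox{and}\quad g_iG_{\beta_{i-1}\cap\beta_i}\cap g_{i+1}G_{\beta_i\cap\beta_{i+1}}=\emptyset.\ee
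\end{defn}

\begin{thm}[Otto \cite{Ot}]\label{otto}
For every finite set $S$ and every $N\ge2$, there is a finite group $G$, generated by distinct involutions indexed by $S$, which has no coset cycle of length at most $N$.
\end{thm}

In such a group
\be\label{inter}G_\a\cap G_\beta=G_{\a\cap\beta}\quad\mbox{for all }\a,\beta\subset S.\ee
Indeed, an element $h$ of the left side which is not in the right side would give the coset cycle $(1,\a),(h,\beta)$ of length $2$.

\section{Unions of minimal sets of dimension at least three}

In this section $d\ge3$. We set
\be\kappa=\sqrt{d(d-2)}\quad\mbox{and}\quad t_0=\frac\pi{2\kappa}\le\frac{\pi}{\sqrt{12}}<1.\ee

\subsection{The upper bound}

Let $V$ be a subspace of $\R^n$ of dimension at least $d$. Write $z=x+y$ with $x\in V$ and $y\perp V$. In the open cone $W=\{|y|<t_0|x|\}$, set
\be t=|y|/|x|,\qquad g(t)=(\cos\kappa t)^{1/d},\qquad f(z)=g(t)\,x,\ee
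and set $f=0$ outside $W$. The map $f$ is continuous on $\R^n$, smooth in $W$, and equal to the identity on $V$. Moreover $|f(z)|\le|z|$.

\begin{lem}\label{jac}
We have $Jf\le1$ in $W$, along every $d$-plane.
\end{lem}

\nd By continuity we may assume that $y\ne0$. Put $\hat x=x/|x|$ and $\hat y=y/|y|$. For a vector $v$, let $v_0$ be its orthogonal projection on $V\cap x^\perp$. Then
\be Df(z)v=g\,v_0+\big[(g-tg')\langle v,\hat x\rangle+g'\langle v,\hat y\rangle\big]\hat x.\ee
Since $g'\le0$, the largest singular value is $((g-tg')^2+g'^2)^{1/2}$, and the other non-zero ones are equal to $g$. With $u=\kappa t\in(0,\frac\pi2)$ we get
\be\begin{split}(Jf)^2&\le\Big(\cos u+\frac ud\sin u\Big)^2+\frac{\kappa^2}{d^2}\sin^2u\\
&=1+\sin^2u\,\Big(\frac2d(u\cot u-1)+\frac{u^2}{d^2}\Big).\end{split}\ee
The last parenthesis is negative, because $u\cot u\le1-u^2/3$.\qed

\begin{pro}\label{upper}
Let $V_1,\dots,V_k$ be subspaces of $\R^n$ whose mutual angles are at least $2\arctan t_0$, and let $E_i$ be minimal of dimension $d$ in $V_i$. Then $E=\bigcup_iE_i$ is minimal.
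\end{pro}

\nd Let $W_i$ and $f_i$ be the cone and the map associated to $V_i$. Every vector of $W_i$ makes an angle less than $\arctan t_0$ with $V_i$, so the $W_i$ are disjoint. Let $\varphi$ be a deformation in $B=\overline B(0,r)$, and put $F=\varphi(E\cap B)$.

The map $f_i$ is not Lipschitz near $\partial W_i$, so we truncate it. For $0<\e<r$, let $\sigma$ be the radial map that sends $\overline B(0,\e)$ to $0$, is the identity outside $B$, and is affine along the radii in between. Its Lipschitz constant is $r/(r-\e)$. At the points of $B$ where $|f_i|\ge\e$ we have $g\ge\e/r$, so $Df_i$ is bounded there. Near the other points $\sigma\circ f_i$ vanishes. Hence $\sigma\circ f_i$ is Lipschitz on $B$.

The restriction of $\sigma\circ f_i\circ\varphi$ to $V_i$ is therefore a deformation of $V_i$ in $B\cap V_i$. The minimality of $E_i$, Lemma \ref{jac} and (\ref{area}) give
\be H^d(E_i\cap B)\le\Big(\frac r{r-\e}\Big)^dH^d(f_i(F))\le\Big(\frac r{r-\e}\Big)^dH^d(F\cap W_i).\ee
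Let $\e$ tend to $0$ and sum over $i$. Since the $W_i$ are disjoint, we obtain $H^d(E\cap B)\le H^d(F)$.\qed

\begin{cor}\label{expo}
There are absolute constants $c,C>0$ with the following property. If $E\subset\R^m$ is a minimal cone of dimension $d\ge3$ and $n\ge Cm$, then $\R^n$ contains a minimal cone which is the union of at least $e^{cn}$ isometric copies of $E$, any two of which meet only at the origin.
\end{cor}

\nd We have $\cos(2\arctan t_0)\ge(12-\pi^2)/(12+\pi^2)>0.09$. So it suffices to find $e^{cn}$ subspaces of dimension $m$ that satisfy (\ref{corr}) with $\d=0.09$.

Choose isometric embeddings of $\R^m$ in $\R^n$ independently and uniformly at random, and fix a $\frac14$-net of the unit sphere of $\R^m$ with at most $9^m$ points. If two embeddings violate (\ref{corr}), then the images of two points of the net have a scalar product larger than $0.045$ in absolute value. By the concentration of measure on the sphere, this has probability at most $2\cdot9^{2m}e^{-n/1000}$, which is less than $e^{-n/2000}$ when $C$ is large. A union bound over the pairs concludes the proof, with $c=1/5000$.\qed

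\subsection{The lower bound}

\begin{pro}\label{lower}
Let $0<\beta<\pi/2d$ and $k\cos d\beta>1$. Then there are $k$ planes of dimension $d$, whose mutual angles are all equal to $\arccos(\cos^2\beta)$, and whose union is not minimal.
\end{pro}

\nd Let $e_0,\dots,e_k$ be an orthonormal basis of $\R^{k+1}$, and put $a_i=\cos\beta\,e_0+\sin\beta\,e_i$ for $1\le i\le k$. The planes $P_i=\R^d\otimes a_i$ of $\R^d\otimes\R^{k+1}$ have the required angles.

Fix $i$, and identify the span of $e_0$ and $e_i$ with $\C$, so that $a_i$ becomes $1$ and $e_0$ becomes the unit complex number $\zeta$ of argument $\beta$. Let $\omega_d$ be the volume of the unit ball of $\R^d$. If $w$ is a Lipschitz curve in $\C$, the set $\{\xi\otimes w(\tau):|\xi|=1\}$ has measure at most
\be d\,\omega_d\int|w|^{d-1}|w'|\,d\tau=\omega_d\,\mbox{length}(w^d).\ee

Let $\rho$ be large. Take for $w:[0,\rho]\to\C$ the segment from $0$ to $\zeta$, followed by the curve from $\zeta$ to $\rho$ whose $d$-th power is the segment $[\zeta^d,\rho^d]$. Set $\varphi_i(\xi\otimes\tau)=\xi\otimes w(\tau)$ for $|\xi|=1$ and $0\le\tau\le\rho$, and $\varphi_i=id$ on the rest of $P_i$. The first part of the curve gives the unit ball of $\R^d\otimes e_0$, which does not depend on $i$. Hence the images of the $k$ balls $P_i\cap\overline B(0,\rho)$ cover a set of measure at most
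\be\omega_d\big(1+k|\rho^d-\zeta^d|\big)=\omega_d\big(k\rho^d+1-k\cos d\beta+o(1)\big)\ee
as $\rho\to\infty$. This is less than $k\omega_d\rho^d$ for $\rho$ large, and Lemma \ref{ext} applies.\qed

\noindent Proof of Theorem \ref{three}. The upper bounds follow from Proposition \ref{upper} and from $t_0<1$. The lower bound for $\theta_d$ follows from Proposition \ref{lower}, by letting $\beta$ tend to $\pi/2d$. Finally, put $c=\cos(\pi/3d)$, so that $\sqrt3/2<c<1$. Then
\be2\cos^2\frac\pi{2d}-2\cos\frac{2\pi}{3d}=(c-1)(4c^2-3)<0,\ee
which is the first inequality in (\ref{bounds}).\qed

\section{A sufficient condition for planes of dimension two}

In this section we prove Theorem \ref{spec}. By (\ref{riesz}) the sum of the $P_i$ is direct. We may assume that it is all of $\R^n$, because the orthogonal projection on this sum does not increase the measure of a competitor.

Every $z$ can then be written $z=\sum_ix_i(z)$, with linear maps $x_i:\R^n\to P_i$. Let $p_i$ be the orthogonal projection on $P_i$, and set
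\be s_i=p_i-x_i,\qquad q_i=p_i+s_i.\ee
Both $x_i$ and $q_i$ are the identity on $P_i$, and $x_i$ vanishes on the other planes.

\begin{lem}\label{quad}
For every $z\in\R^n$ and every $i$,
\be\label{q1}\tfrac12|q_i(z)|^2+\tfrac12|x_i(z)|^2+\tfrac14\sum_{j\ne i}|x_j(z)|^2\le|z|^2,\ee
\be\label{q2}\sum_j\big(\tfrac12|q_j(z)|^2+\tfrac14|x_j(z)|^2\big)\le|z|^2.\ee
\end{lem}

\nd We omit $z$ from the notation. Let $\Lambda$ be the symmetric operator on the orthogonal sum of the $P_j$ defined by $\langle\Lambda x,x\rangle=|\sum_jx_j|^2$. Its spectrum lies in $[\frac56,\frac76]$, and $(\Lambda x)_j=p_j$. Thus $q=(2\Lambda-I)x$, and (\ref{q2}) follows from the inequality $\frac12(2\lambda-1)^2+\frac14\le\lambda$, which holds on this interval.

For (\ref{q1}), put $z'=\sum_{j\ne i}x_j$ and $b^2=\sum_{j\ne i}|x_j|^2$. The vector $s_i$ is the projection of $z'$ on $P_i$. It is also the $i$-th component of $(\Lambda-I)x'$, where $x'$ is $x$ with $x_i$ replaced by $0$. Hence $|s_i|\le b/6$. We have
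\be\tfrac12|q_i|^2+\tfrac12|x_i|^2=|p_i|^2+|s_i|^2\quad\mbox{and}\quad|z|^2=|p_i|^2+|z'|^2-|s_i|^2.\ee
So (\ref{q1}) amounts to $2|s_i|^2+\frac14b^2\le|z'|^2$, which holds because $|z'|^2\ge\frac56b^2$.\qed

\noindent Proof of Theorem \ref{spec}. By scaling, it suffices to consider a deformation $\varphi$ in the closed unit ball $B$. Put $D_j=P_j\cap B$ and $F=\bigcup_j\varphi(D_j)$. Almost every $y\in F$ has finitely many preimages in each $D_j$. Let $\tau_j(y)\in\Z/2$ be the parity of their number, and set $\tau=(\tau_1,\dots,\tau_k)$. Denote by $e_1,\dots,e_k$ the standard basis of $(\Z/2)^k$.

Let $T:\R^n\to P_i$ be linear. For almost every $p\in P_i$, the number of preimages of $p$ under $T\circ\varphi|_{D_j}$ is finite, and has the parity of the winding number of $T|_{\partial D_j}$ around $p$. Hence, for almost every $p\in D_i$,
\be\sum_{y\in F\cap q_i^{-1}(p)}\tau_i(y)=1\quad\mbox{and}\quad\sum_{y\in F\cap x_i^{-1}(p)}\tau(y)=e_i.\ee
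The first fiber thus contains a point where $\tau_i=1$. The second contains either a point where $\tau=e_i$, or at least two points where $\tau\notin\{0,e_i\}$. By (\ref{area}),
\be\pi\le\int_{\{\tau_i=1\}}Jq_i\quad\mbox{and}\quad\pi\le\int_{\{\tau=e_i\}}Jx_i+\frac12\int_{\{\tau\notin\{0,e_i\}\}}Jx_i.\ee

We average these two inequalities and sum over $i$. This gives $k\pi\le\int_F\Psi\,dH^2$, where
\be\Psi=\tfrac12Jq_i+\tfrac12Jx_i+\tfrac14\sum_{j\ne i}Jx_j\quad\mbox{on }\{\tau=e_i\},\ee
and $\Psi\le\sum_j(\frac12Jq_j+\frac14Jx_j)$ at the other points. If $v_1,v_2$ is an orthonormal basis of the tangent plane, every linear map $T$ satisfies $JT\le\frac12(|Tv_1|^2+|Tv_2|^2)$. So Lemma \ref{quad} gives $\Psi\le1$, and $H^2(F)\ge k\pi$.\qed

\section{A union of almost orthogonal planes which is not minimal}

This section is devoted to Theorem \ref{two}. Fix $\d\in(0,1)$ and an integer $t\ge2/\d$, and set
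\be A=10^4t,\qquad L=4At,\qquad s=\sqrt{tA(A+1)},\qquad R=As.\ee
Then choose integers $N\ge2$ and $M$ such that
\be\label{NM}(1+\rho)e^{-\rho/2}\le\d\ \mbox{ for all }\rho\ge N/R^2,\qquad M\ge8LR/s^2.\ee

Our squares will have side length $s$, and each will be approximated by a polygon with $L$ sides. Every side will belong to at least $M$ polygons, and all vertices will be at distance $R$ from the origin. It is essential that $L$, $s$ and $R$ do not depend on $M$.

\subsection{A staircase loop and some graphs of large girth}

We define a closed walk $\lambda(0),\lambda(1),\dots,\lambda(L)$ in $\{0,\dots,A\}^{2t}$, with $\lambda(0)=\lambda(L)=0$. Each step changes one coordinate by $1$. The walk has four parts of $At$ steps.
\begin{itemize}
\item In the first part we increase the coordinates $1,\dots,t$ one after the other, and repeat this $A$ times.
\item In the second part we do the same with the coordinates $t+1,\dots,2t$.
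\item In the third and fourth parts we decrease these two groups of coordinates in the same way.
\end{itemize}
For $1\le a\le L$, denote by $j(a)$ the coordinate that changes between $\lambda(a-1)$ and $\lambda(a)$.

Let $S$ be the disjoint union of sets $S_1,\dots,S_L$ of $M$ elements each, and let $G$ be the group given by Theorem \ref{otto} for $S$ and $N$. For $1\le j\le2t$ and $0\le m\le A$, put
\be\a_j=\bigcup_{j(a)=j}S_a,\qquad\a_{j,m}=\a_j\cup\bigcup_{j(a)\ne j,\ \lambda_j(a)=m}S_a.\ee
These sets satisfy
\be\label{alpha}\a_j\cap\a_{j'}=\emptyset\ \ (j\ne j'),\qquad\a_{j,m}\cap\a_{j,m'}=\a_j\ \ (m\ne m'),\ee
\be\label{Sa}S_a\subset\a_{j,\lambda_j(a)}\quad\mbox{for all }a\mbox{ and }j.\ee

For each $j$ we define a finite oriented graph $\Gamma_j$. Its vertices are the pairs $(m,gG_{\a_{j,m}})$, with $0\le m\le A$ and $g\in G$; we call $m$ the level. Its edges are the pairs $(m,gG_{\a_j})$, with $1\le m\le A$. This edge goes from $(m-1,gG_{\a_{j,m-1}})$ to $(m,gG_{\a_{j,m}})$, which makes sense because $\a_j\subset\a_{j,m}$.

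The $A$ edges associated to one coset $gG_{\a_j}$ form a path from level $0$ to level $A$. We call it a line, and denote it by $\ell_j(g)$. Every edge belongs to exactly one line. Denote by $o_j(g)$ the first vertex of $\ell_j(g)$.

\begin{lem}\label{girth}
1) If $g\ne g'$, there is at most one $j$ such that $\ell_j(g)=\ell_j(g')$.

2) Every cycle of $\Gamma_j$ has more than $N$ edges.
\end{lem}

\nd If $\ell_j(g)=\ell_j(g')$, then $g^{-1}g'\in G_{\a_j}$. So 1) follows from (\ref{inter}) and (\ref{alpha}).

For 2), take a simple cycle and cut it into maximal arcs that run along a single line. A line contains no cycle, so there are $r\ge2$ arcs. Say that the $i$-th arc runs along $\ell_j(g_i)$, from level $m_{i-1}$ to level $m_i$. Then $m_{i-1}\ne m_i$, and consecutive lines are distinct.

Put $\beta_i=\a_{j,m_i}$. The lines $\ell_j(g_i)$ and $\ell_j(g_{i+1})$ have the same vertex at level $m_i$, so $g_{i+1}\in g_iG_{\beta_i}$. By (\ref{alpha}), $\beta_{i-1}\cap\beta_i=\a_j$ for every $i$, and the cosets $g_iG_{\a_j}$ and $g_{i+1}G_{\a_j}$ are disjoint. Thus $(g_i,\beta_i)$ is a coset cycle, and $r>N$.\qed

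\subsection{Many polygons with few sides}

Let $X$ be the space of real $1$-chains on the disjoint union of the graphs $\Gamma_j$. We give it the Euclidean norm defined by
\be\label{norm}|x|^2=\sum_{\mbox{\scriptsize edges }e}x_e^2+\sum_{\mbox{\scriptsize lines }\ell}\Big(\sum_{e\in\ell}x_e\Big)^2.\ee
Chains carried by different lines are orthogonal, and an edge has norm $\sqrt2$. The second sum makes each line almost straight.

Let $b_j(g,m)\in X$ be the sum of the first $m$ edges of $\ell_j(g)$, and put $b_j(g)=b_j(g,A)$. Then $|b_j(g,m)|^2=m+m^2$, and in particular $|b_j(g)|^2=s^2/t$. The vectors
\be u(g)=\sum_{j\le t}b_j(g)\quad\mbox{and}\quad w(g)=\sum_{j>t}b_j(g)\ee
are orthogonal and have norm $s$. Let $\Pi(g)$ be the plane that they span. Let $Q(g)$ be the square with vertices $0$, $u(g)$, $u(g)+w(g)$ and $w(g)$. Let $y_0(g),\dots,y_L(g)$ be the points that divide its boundary into $L$ equal segments, starting at $0$ and following the vertices in this order.

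\begin{defn}[Marked elements and their polygons]
A marked element is a pair $(g,z)$, where $g\in G$ and $z\in X$ is an integer chain whose boundary in $\Gamma_j$ is $o_j(g)-o_j(1)$ for every $j$. Its polygon has the vertices
\be z_a=z+\sum_jb_j(g,\lambda_j(a)),\qquad0\le a\le L,\ee
and its sides are the pairs $\{z_{a-1},z_a\}$.
\end{defn}

Notice that $z_0=z_L=z$, and that
\be\label{size}|z_a-z_{a-1}|=\sqrt2,\qquad|z_a-z|\le\sqrt2\,s.\ee

\begin{lem}\label{square}
For every marked element and every $a$, $|z_a-z-y_a(g)|\le s\sqrt{2/A}$.
\end{lem}

\nd By the definition of the walk, $y_a(g)=\sum_j\frac{\mu_j}Ab_j(g)$, with real numbers $\mu_j\in[0,A]$ such that $|\mu_j-\lambda_j(a)|\le1$. The chain $b_j(g,\lambda_j(a))-\frac{\mu_j}Ab_j(g)$ is carried by one line. Its $A$ coefficients lie in $[-1,1]$, and their sum is $\lambda_j(a)-\mu_j$. So the square of its norm is at most $A+1$. We sum over $j$, and use $2t(A+1)=2s^2/A$.\qed

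\begin{lem}\label{few}
There is a set $I$ of $k$ marked elements, with $1\le k<\infty$, whose polygons have altogether at most $2Lk/M$ distinct sides.
\end{lem}

\nd Let $(g,z)$ be marked, let $1\le a\le L$, and let $h\in S_a$. By (\ref{Sa}), for every $j$ the lines $\ell_j(g)$ and $\ell_j(gh)$ have the same vertex at level $\lambda_j(a)$. Therefore the chain
\be z'=z_a-\sum_jb_j(gh,\lambda_j(a))\ee
has the boundary $o_j(gh)-o_j(1)$ in $\Gamma_j$. So $(gh,z')$ is marked, and $z'_a=z_a$. For $j=j(a)$ we have $h\in\a_j$, so the two lines coincide. Hence $z'_{a-1}=z_{a-1}$ as well. Moreover $|z'-z|\le3s$, by (\ref{size}).

Let $k(\rho)$ be the number of marked elements with $|z|\le\rho$. We have just seen that every side of one of them is a side of at least $M$ marked elements with $|z|\le\rho+3s$. So these $k(\rho)$ polygons have at most $L\,k(\rho+3s)/M$ distinct sides.

Now $k(0)\ge1$, because $(1,0)$ is marked. Also $k(\rho)$ grows at most polynomially, because $G$ is finite and $X$ has finite dimension. Hence $k(\rho+3s)\le2k(\rho)$ for some $\rho\ge0$, and we take for $I$ the corresponding set.\qed

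\subsection{The planes}

We cannot use the planes $\Pi(g)$ themselves, since many marked elements have the same $g$. But such elements are far from each other, and we will separate their planes by bending $X$.

Let $\gamma$ be the standard Gaussian measure on the Euclidean space $X$. We view $L^2(\gamma;\C)$ as a real Hilbert space, and define
\be\Phi:X\to L^2(\gamma;\C),\qquad\Phi(x)(\omega)=R\,e^{i\langle\omega,x\rangle/R}.\ee
Then $|\Phi(x)|=R$. The differential is $D\Phi(x)v=i\langle\omega,v\rangle e^{i\langle\omega,x\rangle/R}$. It is an isometry, and its image is orthogonal to $\Phi(x)$. In particular $\Phi$ is $1$-Lipschitz. Since $|e^{i\tau}-1-i\tau|\le\tau^2/2$ and $\int\langle\omega,v\rangle^4d\gamma=3|v|^4$,
\be\label{taylor}|\Phi(x+v)-\Phi(x)-D\Phi(x)v|\le|v|^2/R.\ee
Finally $\langle\Phi(x),\Phi(x')\rangle=R^2e^{-|\Delta|^2/2R^2}$, where $\Delta=x-x'$. Differentiating in $x$ and in $x'$ gives
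\be\label{kernel}\langle D\Phi(x)v,D\Phi(x')v'\rangle=\Big(\langle v,v'\rangle-\frac{\langle v,\Delta\rangle\langle v',\Delta\rangle}{R^2}\Big)e^{-|\Delta|^2/2R^2}.\ee

Our planes are
\be P(g,z)=D\Phi(z)\,\Pi(g),\qquad(g,z)\in I.\ee
These planes and the finitely many points $\Phi(z_a)$ span a real subspace of finite dimension, which we identify with $\R^n$.

\begin{lem}\label{orth}
The $k$ planes $P(g,z)$ satisfy (\ref{corr}).
\end{lem}

\nd Let $(g,z)\ne(g',z')$, and put $\Delta=z-z'$. Let $v\in\Pi(g)$ and $v'\in\Pi(g')$ be unit vectors. We have to bound (\ref{kernel}) by $\d$ in absolute value. If $|\Delta|^2>N$, this follows from (\ref{NM}).

Suppose that $|\Delta|^2\le N$. Then the integer chain $\Delta$ involves at most $N$ edges. By Lemma \ref{girth}, its support in each $\Gamma_j$ is a forest. Its boundary there is $o_j(g)-o_j(g')$. Hence its part in $\Gamma_j$ is a simple path, or is zero if these two vertices coincide. Two consequences follow: $g\ne g'$, since otherwise $\Delta=0$; and all coefficients of $\Delta$ are $0$ or $\pm1$.

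By (\ref{norm}),
\be|\langle\Delta,b_j(g)\rangle|=(A+1)\Big|\sum_{e\in\ell_j(g)}\Delta_e\Big|\le A(A+1)=|b_j(g)|^2.\ee
So the projection of $\Delta$ on the span of the $2t$ orthogonal vectors $b_j(g)$ has norm at most $\sqrt2\,s$. Thus $|\langle v,\Delta\rangle|\le\sqrt2\,s$, and in the same way $|\langle v',\Delta\rangle|\le\sqrt2\,s$.

Next, $v$ is a sum of chains of norm at most $t^{-1/2}$ carried by the lines $\ell_j(g)$, and similarly for $v'$. Since $g\ne g'$, at most one line is common to both, by Lemma \ref{girth}. Hence $|\langle v,v'\rangle|\le1/t$. Altogether (\ref{kernel}) is at most $1/t+2/A^2\le2/t\le\d$ in absolute value.\qed

\subsection{The competitor}

For each side $\{z_{a-1},z_a\}$ of a polygon of $I$, consider the triangle with vertices $0$, $\Phi(z_{a-1})$ and $\Phi(z_a)$. Its area is at most $R$. Let $Z$ be the union of all these triangles. By Lemma \ref{few} and (\ref{NM}),
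\be\label{cone}H^2(Z)\le2LRk/M\le ks^2/4.\ee
Choose $\rho>2s$ so large that $\pi R^2/\log(\rho/2s)\le s^2/4$, and put $B=\overline B(0,\rho)$.

\begin{lem}\label{one}
For each of our planes $P$, there is a Lipschitz map $\varphi:P\to\R^n$ such that $\varphi(0)=0$, $\varphi=id$ outside $B$, and
\be H^2(\varphi(P\cap B)\bs Z)\le\pi\rho^2-s^2/2.\ee
\end{lem}

\nd Let $P=P(g,z)$. Put $c=\Phi(z)$, so that $|c|=R$ and $c\perp P$. The set $Q=D\Phi(z)Q(g)$ is a square of side $s$ in $P\cap B(0,2s)$. The points $\hat y_a=D\Phi(z)y_a(g)$ divide its boundary into $L$ segments, of length $s/At\le\sqrt2$. We first define a map $\psi$ on $P$, in two pieces.

\smallskip

\emph{Outside the square.} Let $\chi(x)$ be equal to $1$ for $|x|\le2s$, to $\log(\rho/|x|)/\log(\rho/2s)$ for $2s\le|x|\le\rho$, and to $0$ for $|x|\ge\rho$. Set $\psi(x)=x+\chi(x)c$ on $P\bs Q$. The image is a graph over $P\bs Q$, so
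\be\label{out}H^2\big(\psi(P\cap B\bs Q)\big)\le\pi\rho^2-s^2+\frac{R^2}2\int_P|\nabla\chi|^2\le\pi\rho^2-\frac34s^2.\ee

\smallskip

\emph{Inside the square.} Let $\eta:\partial Q\to\R^n$ be the map that sends $\hat y_a$ to $\Phi(z_a)$ and is affine on each segment $[\hat y_{a-1},\hat y_a]$. By (\ref{size}), (\ref{taylor}) and Lemma \ref{square},
\be|\Phi(z_a)-c-\hat y_a|\le\frac{2s^2}R+s\sqrt{\frac2A}\le\frac{2s}{\sqrt A}.\ee
By convexity, $|\eta(y)-c-y|\le2s/\sqrt A$ for every $y\in\partial Q$.

Let $y^*$ be the center of $Q$. For $y\in\partial Q$ and $0\le\tau\le1$, set
\be\psi\big(y^*+\tau(y-y^*)\big)=\begin{cases}2\tau\,\eta(y)&\mbox{if }\tau\le\frac12,\\(2-2\tau)\,\eta(y)+(2\tau-1)(c+y)&\mbox{if }\tau\ge\frac12.\end{cases}\ee
The two pieces agree on $\partial Q$, the map $\psi$ is Lipschitz, and $\psi(y^*)=0$.

The region $\tau\le\frac12$ is mapped into $Z$. The region $\tau\ge\frac12$ is mapped onto $L$ ruled patches. Each joins two segments of length at most $\sqrt2$ by rulings of length at most $2s/\sqrt A$. Since $s\ge A\sqrt t$, their total area is at most
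\be\label{ribbon}L\sqrt2\,\frac{2s}{\sqrt A}=8\sqrt2\,st\sqrt A\le8\sqrt2\,s^2\sqrt{t/A}\le s^2/4.\ee

\smallskip

Finally, let $\sigma$ be a bi-Lipschitz homeomorphism of $P$ which is the identity outside $B$ and sends $0$ to $y^*$. By (\ref{out}) and (\ref{ribbon}), the map $\varphi=\psi\circ\sigma$ has the required properties.\qed

\subsection{Conclusion}

Let $P_1,\dots,P_k$ be our planes, and $\varphi_1,\dots,\varphi_k$ the maps given by Lemma \ref{one}. The planes satisfy (\ref{corr}) by Lemma \ref{orth}. In particular, any two of them meet only at the origin. By (\ref{cone}),
\be H^2\Big(\bigcup_i\varphi_i(P_i\cap B)\Big)\le k\Big(\pi\rho^2-\frac{s^2}2\Big)+\frac{ks^2}4<\sum_iH^2(P_i\cap B).\ee
By Lemma \ref{ext}, their union is not minimal. This proves Theorem \ref{two}.\qed

Topological minimal sets are minimal in the sense of Definition \ref{min} \cite[Corollary 3.17]{Li1}. So the unions of Theorem \ref{two} and Proposition \ref{lower} are not topologically minimal either.

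\end{document}
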